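\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Non-decoupling of Kaluza-Klein states\\[2mm]
in supergravity models of large $N$ QCD}

\vskip 10mm
{\bf Abstract}
\end{center}

Supergravity models of large $N$ QCD contain Kaluza-Klein states which are absent
in the gauge theory. Their failure to decouple has so far been observed model by
model. We prove it for every regular Poincar\'e invariant solution of
eleven-dimensional, type IIB or massless type IIA supergravity with a compact
symmetry group whose orbits have smaller dimension than the group. Each spin 2
glueball is accompanied by an infinite tower of charged states, and the mass ratios
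are bounded by explicit numbers which depend only on the group action. In eleven
dimensions the lightest charged state is at most $2.71$ times as heavy as the
lightest tensor glueball if the background contains a round $S^4$, and at most
$\sqrt{11}$ times as heavy if it contains a round $S^2$. A similar bound holds
throughout the $U(1)^2$ sector of seven-dimensional gauged supergravity. For
rotating D4 branes the ratio is at most $5/3$, for all angular momenta.

\newpage

\section{Introduction}

The first string dual proposed for pure Yang-Mills theory in four dimensions
was Witten's model of D4 branes on a circle \cite{witt}. It confines, and its
glueball masses follow from an ordinary differential equation \cite{csaki}.
It was soon noticed that the modes of the internal sphere, which have no
counterpart in QCD, are about as light as the glueballs \cite{KKglue}.
This prompted a search for better backgrounds. Rotating branes succeed in making
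the modes of the circle heavy \cite{russo}. For the modes of the sphere,
WKB and numerical calculations found no decoupling in this family
\cite{sfet,RS}, and the same was found for wrapped five-branes \cite{APT}.
The lectures \cite{lect} review the D4 brane models and end on this difficulty.

Each of these calculations starts from an explicit metric, so they leave open
whether some other solution could do better. There are also general bounds on
spin 2 masses, which follow from an energy condition \cite{DT,DDMT}. These do not
distinguish quantum numbers, and thus they cannot tell a Kaluza-Klein state from a
radial excitation of a glueball. In the related problem of scale separation in
anti-de Sitter vacua, the field equations constrain the internal curvature
\cite{GSVW}, and Killing spinors give bounds on the Kaluza-Klein gap of
supersymmetric $AdS_5$ solutions \cite{HK}. We know of no earlier bound on
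charged states, in units of the glueball mass, for general confining backgrounds.

Here we prove such a bound. It requires neither supersymmetry nor knowledge of the
metric, and the fields may depend on any number of internal coordinates.
Let $m_j$ be the mass of the $j$-th singlet spin 2 state, and $m_{\ell,j}$ that of
the $j$-th state with angular momentum $\ell$ on an internal sphere. In eleven
dimensions we obtain, for all $j$ and $\ell$,
\be
\begin{array}{ll}
m_{\ell,j}^2\le \big[1+5\,\ell(\ell+1)\big]\,m_j^2 &
\hbox{with a round } S^2,\\[2mm]
m_{\ell,j}^2\le \big[1+\frac{4+\sqrt{30}}{6}\,\ell(\ell+3)\big]\,m_j^2 &
\hbox{with a round } S^4,\\[2mm]
m_{\ell,j}^2\le \big[1+(2+\sqrt{15/2})\,\ell(\ell+3)\big]\,m_j^2\quad &
\hbox{in the $U(1)^2$ sector},\\[2mm]
m_{\ell,j}\le \big(1+\frac23\,\ell\big)\,m_j &
\hbox{for rotating D4 branes}.
\end{array}
\label{summary}
\ee
The first two lines are special cases of the general result (\ref{main}), which
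also covers the backgrounds of Klebanov and Strassler \cite{KS} and of Maldacena
and N\'u\~nez \cite{MN}.

The mechanism is as follows. A small orbit of a non-abelian group is strongly
curved. The fluxes which could support this curvature also source the warp factor.
As a result a combination of the orbit size and the warp factor has a large
Laplacian, and this forces the glueballs to be heavy too.
The subharmonicity of the warp factor is familiar from no-go theorems
\cite{nogo}. The idea of measuring orbits by a weighted volume is borrowed from
the work of B\"ohm and Lafuente on non-compact Einstein manifolds \cite{BL}, where
the groups and the weights are different.

The paper is organized as follows. In section 2 we collect the equations
for the background and for the glueballs. The general bound is stated and proved in
section 3. In section 4 we treat models where the symmetry of $S^4$ is broken to
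its Cartan subgroup. Section 5 lists the cases which remain open.

\section{Spin 2 glueballs in supergravity}

\subsection{Einstein equations}

We consider Poincar\'e invariant solutions with Einstein frame metric
\be
ds_D^2=e^{2A}\big(ds^2_{1,3}+\bar g_{mn}dy^mdy^n\big)\ .
\label{metric}
\ee
Here $(M,\bar g)$ is a smooth connected manifold without boundary, of dimension
$n=D-4$, which includes the holographic direction. Gradients and lengths on $M$
refer to $\bar g$. We set
$$
\nu=D-2\ ,\qquad f=\nu A\ ,\qquad L=\nabla^2+\nabla f\cdot\nabla\ .
$$
Integrals and norms $\|\cdot\|$ are taken with the measure $e^f\sqrt{\bar g}\,d^ny$,
for which $L$ is symmetric. A Weyl rescaling gives
$R_{\mu\nu}=-(LA)\,\eta_{\mu\nu}$ and $R_{mn}=T_{mn}-(LA)\,\bar g_{mn}$, where
\be
T_{mn}=\bar R_{mn}-\nabla_m\nabla_n f+\frac1\nu\,\p_mf\,\p_nf\ .
\label{Tdef}
\ee

A field strength $F$ of degree $r$, with its dilaton coupling absorbed, contributes
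to $R_{MN}$ the term
$$
\frac12\Big[(F^2)_{MN}-\frac{r-1}{\nu}\,|F|^2g_{MN}\Big]\ ,
$$
where $(F^2)(e,e)=|\iota_eF|^2$ lies between $0$ and $|F|^2$ for a unit vector $e$
if $F$ is internal. Poincar\'e invariance splits each form into an internal part and
a part proportional to the four-dimensional volume form. There are no cross terms,
and the second part has the same stress tensor as its Hodge dual, which is
internal. Thus all forms may be taken to be internal, the self-dual five-form being
counted through its internal half. Their degrees are at least $p$, where
$$
p=4\ \ (D=11)\ ,\qquad p=3\ \ ({\rm IIB})\ ,\qquad p=2\ \ ({\rm massless\ IIA})\ .
$$
The dilaton and the axion add to $R_{mn}$ a non-negative term $S_{mn}$, quadratic in
their gradients. The Einstein equations become
$$
Lf=\frac12\,e^{2A}\sum_F(r-1)|F|^2\ ,\qquad
T_{mn}=S_{mn}+\frac12\sum_F(F^2)_{mn}\ .
$$
We will use only two consequences:
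\be
T_{mn}\ge0\ ,\qquad T(e,e)\le\frac{Lf}{p-1}\ .
\label{energy}
\ee
The first is the reduced energy condition of \cite{DT}. The second holds for
every $\bar g$-unit vector $e$ along which the scalars are constant.

\subsection{Glueball spectrum}

For any matter content, a transverse traceless fluctuation $h_{\mu\nu}(x)\psi(y)$
of the four-dimensional metric has mass $m$ if \cite{spin2}
\be
-L\psi=m^2\psi\ .
\label{eig}
\ee
In the D4 brane models this is also the equation used in \cite{lect} for the
$0^{++}$ glueballs. (Witten's model has a lighter scalar as well \cite{BMT}, which
will play no role.)

We call the background {\it regular} if $L$ is essentially self-adjoint on smooth
functions of compact support. This means that normalizability alone fixes the
spectrum. It is well known to hold if $\bar g$ is complete, as in \cite{MN}.
It also holds for the usual holographic boundaries. Suppose that there is a smooth
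function $z>0$ such that the sets $z\ge\epsilon$ are compact and
$$
|\nabla z|\to1\ ,\qquad z\,Lz\to1-\delta\qquad{\rm as}\ z\to0\ ,
$$
with $\delta>2$. Taking $z$ to be asymptotically the distance to the boundary, one
has $\delta=6$ for the D4 brane models lifted to eleven dimensions, and
$\delta=4$ for \cite{KS}.

The argument for regularity is standard (see e.g. \cite{NN}). Fix
$1<c<\delta^2/4$. There is a constant $\Lambda_0$ such that
$-z^{-\delta/2}Lz^{\delta/2}\ge c/z^2-\Lambda_0$, so
$\int|\nabla v|^2\ge\int(c/z^2-\Lambda_0)v^2$ for $v$ of compact support.
Let $L\zeta=\Lambda\zeta$ with $\zeta$ normalizable and $\Lambda>\Lambda_0$, and put
$\theta=\max(z-\epsilon,0)$. Then
$\int|\nabla(\theta\zeta)|^2+\Lambda\int\theta^2\zeta^2=\int|\nabla\theta|^2\zeta^2$.
Taking $v=\theta\zeta$ and $\epsilon\to0$ gives
$$
\int\big[c+(\Lambda-\Lambda_0)z^2-|\nabla z|^2\big]\,\zeta^2\le0\ .
$$
For large $\Lambda$ the bracket is positive. Hence $\zeta=0$, which is the
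criterion for essential self-adjointness.

Let a compact group $G$ act on $M$, preserving $\bar g$ and $A$. We denote by
$m_j^2$, $j=1,2,\dots$, the min-max values of $-L$ on invariant functions, and by
$m_{V,j}^2$ those on equivariant functions with values in an irreducible
representation $V$. For a discrete spectrum they are the squared masses of the
$j$-th singlet and of the $j$-th multiplet. If there is a continuum, the sequence
stops growing at its threshold.

Regularity enters in the following way. For any $\epsilon>0$ there is a
$j$-dimensional space ${\cal E}_j$ of real, invariant, smooth functions of compact
support on which
\be
\|L\psi\|\le(m_j^2+\epsilon)\,\|\psi\|\ .
\label{core}
\ee
To obtain it, take $j$ orthonormal singlets in the spectral subspace
$[0,m_j^2+\epsilon/2]$, approximate them in the norm $\|\psi\|+\|L\psi\|$, and
average over $G$.

\subsection{Second derivatives of the wave function}

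For smooth $\psi$ of compact support, the weighted Bochner formula reads
$$
\|L\psi\|^2=\int\Big[|\nabla\nabla\psi|^2+T(\nabla\psi,\nabla\psi)
-\frac1\nu(\nabla f\cdot\nabla\psi)^2\Big]\ .
$$
The last term has the wrong sign, which reflects the negative effective dimension
of \cite{DDMT}. It can be absorbed because $\nu>n$. Let $\hat\psi_{mn}$ be the
traceless part of $\nabla_m\nabla_n\psi$, and define
\be
\tau=\nabla^2\psi+\frac n2\,L\psi\ ,\qquad\hbox{so that}\qquad
\nabla f\cdot\nabla\psi=\frac\nu2\,L\psi-\tau\ .
\label{tau}
\ee
Using $\nu=n+2$ one finds
$\frac1n(\nabla^2\psi)^2-\frac1\nu(\nabla f\cdot\nabla\psi)^2
=\frac{2}{n\nu}\tau^2-\frac12(L\psi)^2$. Therefore
\be
\|\hat\psi\|^2+\frac{2}{n\nu}\,\|\tau\|^2+\int T(\nabla\psi,\nabla\psi)
=\frac32\,\|L\psi\|^2\ .
\label{boch}
\ee
All terms on the left are non-negative.

\section{Models with non-abelian symmetry}

\subsection{The mass bound}

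Let $G$ be compact and connected. We assume that it acts on $M$ with finite kernel,
preserving $\bar g$, $A$ and the scalars, and that the largest orbit dimension $q$
satisfies
\be
q<\dim G\ .
\label{hyp}
\ee
This is automatic if $\dim G\ge8$, for example if $SO(5)$ or $SU(3)$ is unbroken.
The bound involves the following data.

\smallskip\noindent
i) Fix an invariant inner product on the Lie algebra and write $\g=\h\oplus\m$,
where $\h$ is the isotropy algebra of a point on a $q$-dimensional orbit and $\m$
is its orthogonal complement. With $Y_i$ an orthonormal basis of $\h$, put
$$
c(X)=\sum_i\big|[X,Y_i]\big|^2\ ,\qquad X\in\m\ .
$$

\noindent
ii) By (\ref{hyp}), $\h\ne0$. It is not an ideal, since otherwise it would act
trivially on $M$. Its normalizer $K\subset G$ thus has positive codimension, and by
the Peter-Weyl theorem infinitely many irreducible unitary representations $V$
contain a unit vector $v$ fixed by $K$. For such a $V$, let $\kappa_V$ be the
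smallest number with
$$
|Xv|^2\le\kappa_V\,c(X)\qquad\hbox{for all }X\in\m\ .
$$
It is finite, because $c(X)=0$ implies that $X$ is in the Lie algebra of $K$.

\smallskip\noindent
iii) Choose weights $w_1\ge\dots\ge w_q=1$ with $w_a\ge w_b+w_c$ for $a<b<c$,
for instance the Fibonacci numbers in decreasing order. If $[\m,\m]\subset\h$, take
instead $w_a=1$. Put $\omega=\sum w_a$ and $\omega_2=\sum w_a^2$.

\medskip\noindent
{\bf Theorem.} {\it In every regular solution with such a symmetry, for every $V$ as
in ii) and every $j\ge1$,
\be
m_{V,j}^2\le(1+\Gamma\kappa_V)\,m_j^2\ ,
\label{main}
\ee
where
\be
\Gamma=\begin{cases}
2\omega+\sqrt{6\omega^2+6\omega_2} & D=11\ ,\\
3\omega+\sqrt{15\omega^2+6\omega_2} & \hbox{type IIB}\ ,\\
7\omega+\sqrt{99\omega^2+6\omega_2} & \hbox{massless type IIA}\ .
\end{cases}
\label{Gamma}
\ee}

\noindent
No parameter of the solution appears in $\Gamma\kappa_V$. The proof occupies the
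next two subsections.

\subsection{Size of the orbits}

Let $M_0$ be the union of the $q$-dimensional orbits. We recall some consequences
of the slice theorem \cite{bredon}. The set $M_0$ is open and dense, and its
complement $Z$ is a locally finite union of submanifolds of codimension at least
two. The isotropy algebras on $M_0$ are all conjugate. They are constant on each
small slice, that is, on the union of short geodesics leaving a point normally to
its orbit.

Let $\xi_X$ be the Killing vector of $X\in\g$, and put
$s(X,X')=\bar g(\xi_X,\xi_{X'})$. On $M_0$ this form has $q$ nonzero eigenvalues
$x_1\ge\dots\ge x_q$, with orthonormal eigenvectors $X_a$ which span $\m$. Define
\be
\Phi=\frac12\sum_aw_a\log x_a\ ,\qquad U=\sum_a\frac{c(X_a)}{x_a}\ ,
\ee
where $c$ is formed with the isotropy algebra of the point in question. Both
functions are invariant. On $M_0$, $U$ is smooth and $\Phi$ is locally Lipschitz,
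and $\Phi\to-\infty$ at $Z$.

We want a lower bound on $L\Phi$. Since $\Phi$ need not be smooth where eigenvalues
cross, we use a barrier. Fix $y\in M_0$, keep the basis $X_a$ fixed at its value
there, and write $\xi_a=\xi_{X_a}$, $s_{ab}=s(X_a,X_b)$ and
$e_a=\xi_a/\sqrt{x_a}$. With $w_{q+1}=0$, set
$$
\tilde\varphi=\frac12\sum_{k=1}^q(w_k-w_{k+1})\log\sigma_k\ ,\qquad
\sigma_k=\det(s_{ab})_{a,b\le k}\ .
$$
By interlacing of eigenvalues $\sigma_k\le x_1\cdots x_k$. Thus
$\tilde\varphi\le\Phi$ near $y$, with equality at $y$. Let $\varphi$ be the smooth
function near $y$ which equals $\tilde\varphi$ on the slice and is constant along
the orbits. Then also $\varphi\le\Phi$, with equality at $y$. We claim that at $y$
\be
L\varphi\ \ge\ U-\sum_aw_a\,T(e_a,e_a)\ .
\label{claim}
\ee

All quantities below are evaluated at $y$. Let $\p_\alpha$ be derivatives along
orthonormal normal geodesics, and let
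$C_{abc}=\langle[X_a,X_b],X_c\rangle$ and $C_{abi}=\langle[X_a,X_b],Y_i\rangle$
be the totally antisymmetric structure constants. The vector
$\nabla_{\xi_b}\xi_b=-\frac12\nabla s_{bb}$ is normal to the orbit, because
$\xi_cs_{bb}$ is proportional to $C_{cbb}=0$. So is $\nabla f$. Hence
$$
L^\perp=L-\sum_b\frac1{x_b}\,\xi_b\xi_b
$$
equals $\sum_\alpha\p_\alpha^2$ plus a first derivative in a normal direction.
It sees only the slice, so $L\varphi=L^\perp\tilde\varphi$. The chain rule gives
\be
\frac12L^\perp\log\sigma_k=\sum_{a\le k}\frac{L^\perp s_{aa}}{2x_a}
-\sum_\alpha\sum_{a,b\le k}\frac{(\p_\alpha s_{ab})^2}{2x_ax_b}\ .
\label{logdet}
\ee

Three identities determine the first sum. For an invariant function $\psi$, the
Killing equation implies
\be
\frac12\nabla\psi\cdot\nabla s_{aa}=(\nabla\nabla\psi)(\xi_a,\xi_a)\ .
\label{hess}
\ee
We apply this to $f$ and combine it with Bochner's formula for Killing vectors.
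Since $\xi_af=0$, we get the first identity,
\be
\frac12Ls_{aa}=|\nabla\xi_a|^2-T(\xi_a,\xi_a)\ .
\label{id1}
\ee
The second follows from the adjoint action of $G$ on $s$:
\be
-\frac12\,\xi_b\xi_bs_{aa}=\sum_cC_{abc}^2(x_a-x_c)+x_a\sum_iC_{abi}^2\ .
\label{id2}
\ee
For the third, note that $\bar g(\nabla_\alpha\xi_a,\xi_b)=\frac12\p_\alpha s_{ab}$,
because $[\xi_a,\xi_b]$ is tangent to the orbit. The Koszul formula gives
$2\bar g(\nabla_{\xi_b}\xi_a,\xi_c)=\pm C_{abc}(x_a-x_b-x_c)$. As $\nabla\xi_a$ is
antisymmetric,
\be
|\nabla\xi_a|^2=\sum_{\alpha,b}\frac{(\p_\alpha s_{ab})^2}{2x_b}
+\sum_{b,c}C_{abc}^2\frac{(x_a-x_b-x_c)^2}{4x_bx_c}
+\sum_{\alpha,\alpha'}(\nabla_\alpha\xi_{a\,\alpha'})^2\ .
\label{id3}
\ee

The first term of (\ref{id3}) runs over all $b\le q$, so it dominates the negative
term of (\ref{logdet}). We drop the last term of (\ref{id3}) and collect the rest.
This yields $\frac12L^\perp\log\sigma_k\ge\sum_{a\le k}[r_a-T(e_a,e_a)]$, where
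$$
r_a=\sum_{b,c}C_{abc}^2\,\frac{x_a^2-(x_b-x_c)^2}{4x_ax_bx_c}
+\sum_{b,i}\frac{C_{abi}^2}{x_b}
$$
is the Ricci curvature of the orbit along $e_a$ (compare \cite{WZ}). Summing over
$k$, we have $L\varphi\ge\sum_aw_a[r_a-T(e_a,e_a)]$.

The second sum in $r_a$ contributes at least $U$ to $\sum w_ar_a$, since $w_a\ge1$.
The first sum vanishes if $[\m,\m]\subset\h$. Otherwise it can be negative, and this
is the reason for the weights. For a triple $a<b<c$, put $P_a=x_b+x_c-x_a$ and
cyclically. The triple contributes
$$
\frac{C_{abc}^2}{2x_ax_bx_c}\big(w_aP_bP_c+w_bP_aP_c+w_cP_aP_b\big)\ .
$$
The ordering $x_a\ge x_b\ge x_c>0$ implies $|P_a|\le P_b\le P_c$. The bracket is
therefore at least $(w_a-w_b-w_c)P_bP_c\ge0$. This proves (\ref{claim}).

We now bring in the field equations. Define
$$
W=\Phi+\beta f\ ,\qquad\beta=\frac{\omega}{p-1}\ .
$$
By (\ref{energy}) and (\ref{claim}), at every point of $M_0$ the function $W$ is
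touched from below by a smooth function $\varphi+\beta f$ with
\be
L(\varphi+\beta f)\ge U\ .
\label{sub}
\ee

\subsection{Charged states}

Let $\eta$ be a smooth convex function with $\eta'=0$ below $-R-1$ and $\eta'=1$
above $-R$. Then $\eta(W)$ is locally Lipschitz on all of $M$ and constant near
$Z$. By (\ref{sub}) and convexity, $L\eta(W)\ge\eta'(W)U$ in the sense of barriers.
For an elliptic operator with smooth coefficients and a continuous right-hand
side, such an inequality also holds in the sense of distributions \cite{ishii}.
We test it against $\psi^2$, with $\psi$ real, invariant, smooth and of compact
support:
\be
\int\eta'(W)\,U\psi^2\le-2\int\eta'(W)\,\psi\,\nabla\psi\cdot\nabla W
\le2\,\|\psi\|\,\|\nabla\psi\cdot\nabla W\|\ .
\label{test}
\ee

No bound on $\nabla W$ is available, but only its component along $\nabla\psi$ is
needed. Wherever $\Phi$ is differentiable its gradient is that of the barrier.
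Since $\nabla\psi$ is normal to the orbits, (\ref{hess}) gives
$\nabla\psi\cdot\nabla\Phi=\sum_aw_a(\nabla\nabla\psi)(e_a,e_a)$ almost everywhere.
Using (\ref{tau}),
$$
\nabla\psi\cdot\nabla W=\frac12(\beta\nu-\omega)\,L\psi
+\sum_aw_a\hat\psi(e_a,e_a)-\Big(\beta-\frac\omega n\Big)\tau\ .
$$
As $\hat\psi$ is traceless, the middle term is at most
$(\omega_2-\omega^2/n)^{1/2}|\hat\psi|$ in absolute value. We apply the
Cauchy-Schwarz inequality and (\ref{boch}) to the last two terms, and let
$R\to\infty$ in (\ref{test}). The result is
\be
\int U\psi^2\le\Gamma\,\|\psi\|\,\|L\psi\|\ ,
\label{key}
\ee
$$
\Gamma=\beta\nu-\omega+\sqrt6\,\Big[\omega_2-\frac{\omega^2}n
+\frac{n\nu}2\Big(\beta-\frac\omega n\Big)^2\Big]^{1/2}\ .
$$
For $(n,\nu,p)=(7,9,4)$, $(6,8,3)$ and $(6,8,2)$ this is (\ref{Gamma}).

It remains to construct charged wave functions. Define $\chi:M_0\to V$ by
$\chi(y)=gv$, where $g\in G$ is any element such that ${\rm Ad}_g\h$ is the isotropy
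algebra at $y$. This is well defined because $K$ fixes $v$. The map $\chi$ is smooth,
equivariant and of unit length. It is constant on slices, so its gradient is tangent
to the orbits and
$$
|\nabla\chi|^2=\sum_a\frac{|X_a\chi|^2}{x_a}\le\kappa_VU\ .
$$
For $\psi\in{\cal E}_j$, the function $\psi\chi$ has norm $\|\psi\|$, and
(\ref{core}) and (\ref{key}) give
\be
\int|\nabla(\psi\chi)|^2=\int\big(|\nabla\psi|^2+\psi^2|\nabla\chi|^2\big)
\le(1+\Gamma\kappa_V)(m_j^2+\epsilon)\,\|\psi\|^2\ .
\label{trial}
\ee
It is an admissible trial function: it is bounded, it has finite energy, and $Z$ has
zero capacity, being of codimension at least two. Eq.~(\ref{trial}) extends to
complex combinations by separating real and imaginary parts. The min-max principle
and the limit $\epsilon\to0$ now give (\ref{main}). This completes the proof.

\subsection{Examples}

\noindent
a) {\it Round spheres.} Let $M_0=B\times S^k$ with $k\ge2$,
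$\bar g=g_B+\rho^2d\Omega_k^2$ and $G=SO(k+1)$, where $B$, $g_B$ and $\rho$ are
arbitrary. Then $w_a=1$ and $U=k(k-1)/\rho^2$. We may take $\chi$ to be the unit
vector of spherical harmonics of any degree $\ell$, even or odd, for which
$|\nabla\chi|^2=\ell(\ell+k-1)/\rho^2$. In eleven dimensions we obtain
\be
m_{\ell,j}^2\le\Big[1+\frac{2k+\sqrt{6k(k+1)}}{k(k-1)}\,\ell(\ell+k-1)\Big]m_j^2\ .
\ee
The cases $k=2,4$ are the first two lines of (\ref{summary}). For $\ell=1$ they give
$m_{1,j}\le\sqrt{11}\,m_j$ and $m_{1,j}\le2.71\,m_j$ respectively. The first applies
to every deformation of Witten's model that preserves the standard
$SO(3)\subset SO(5)$ with its spherical orbits.

\smallskip\noindent
b) {\it Conifold geometries.} The solutions of \cite{KS,MN} have
$G=SU(2)\times SU(2)$ and $q=5$. The theorem applies with $w=(5,3,2,1,1)$, and it
applies equally to all their regular deformations with this symmetry.

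\smallskip\noindent
c) {\it Anti-de Sitter vacua.} These provide a check of (\ref{claim}). Replace
Minkowski space by $AdS_d$ with $R^{(d)}_{\mu\nu}=-|\Lambda|g_{\mu\nu}$, and let $M$
be compact. The second inequality in (\ref{energy}) becomes
$T(e,e)\le(Lf+\nu|\Lambda|)/(p-1)-|\Lambda|$, where $p$ can be taken as the lowest
degree actually present. The right-hand side of (\ref{sub}) becomes
$U-(\beta\nu-\omega)|\Lambda|$. Testing against $\psi=1$ and using $\chi$ as a trial
function gives
$$
m_{V,1}^2\le\kappa_V(\beta\nu-\omega)\,|\Lambda|\ .
$$
For $AdS_5\times S^5$, $AdS_7\times S^4$ and $AdS_4\times S^7$, with $p=5,4,7$ and
unit $AdS$ radius, the right-hand side is $\ell(\ell+4)$, $4\ell(\ell+3)$ and
$\ell(\ell+6)/4$. These are the exact masses, so this bound is sharp.

\section{Models with abelian symmetry}

\subsection{The $U(1)^2$ sector of gauged supergravity}

Two generic angular momenta break $SO(5)$ to $U(1)^2$, and then (\ref{hyp}) fails.
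Such solutions belong to the seven-dimensional theory \cite{ten}
$$
{\cal L}=R-\frac12(\p\phi_1)^2-\frac12(\p\phi_2)^2
+g^2\Big(4P+2Q-\frac12X_0^2\Big)-\frac14{\cal F}\ ,
$$
$$
X_{1,2}=e^{\mp\phi_1/\sqrt2-\phi_2/\sqrt{10}}\ ,\qquad X_0=(X_1X_2)^{-2}\ ,
$$
$$
P=X_1X_2\ ,\qquad Q=X_0(X_1+X_2)\ ,\qquad
{\cal F}=\sum_{i=1,2}X_i^{-2}F^i_{mn}F^{i\,mn}\ .
$$
Its solutions with $F^1\wedge F^2=0$ lift to eleven dimensions with metric \cite{ten}
$$
ds_{11}^2=\Delta^{1/3}ds_7^2+g^{-2}\Delta^{-2/3}\sum_{I=0}^4t_I^{-1}(D\mu_I)^2\ ,
\qquad\Delta=\sum_It_I\mu_I^2\ .
$$
Here $t=(X_0,X_1,X_1,X_2,X_2)$, the $\mu_I$ parametrize the unit $S^4$, and $D$ gauges
the rotations in the $12$ and $34$ planes. We take {\it any} regular solution of the
form (\ref{metric}) with $D=7$. No symmetry of the three-dimensional space $M$ is
assumed. The $F^i$ are internal, so $F^1\wedge F^2=0$ and ${\cal F}\ge0$.

Let $J_{IJ}$ generate the rotations of $S^4$. The eleven-dimensional volume element
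is proportional to $\Delta^{1/3}\sqrt{-g_7}\sqrt{g_{S^4}}$, and the inverse metric on
the sphere is $g^2\Delta^{-1/3}\sum_{I<J}t_It_JJ_{IJ}\otimes J_{IJ}$. On $U(1)^2$
invariant functions the operator in (\ref{eig}) is therefore
$$
L+g^2e^{2A}\sum_{I<J}t_It_JJ_{IJ}^2\ ,
$$
with $L$ and $A$ those of seven dimensions. It preserves the degree $\ell$ of a
spherical harmonic. We write $m_{\ell,j}$ for the levels of degree $\ell$, and
$m_j=m_{0,j}$. The states with $\ell>0$ are neutral, but they descend from $SO(5)$
non-singlets and are also foreign to QCD \cite{sfet}.

Take $\psi\,Y_\ell(\mu_0)$, with $Y_\ell$ the normalized zonal harmonic. Only the four
generators $J_{0J}$ act on it, and by symmetry each contributes $\ell(\ell+3)/4$. The
energy is
\be
\int\Big[|\nabla\psi|^2+\frac12\,\ell(\ell+3)\,g^2e^{2A}Q\,\psi^2\Big]\ .
\label{en7}
\ee
The equations for the warp factor and for $\phi_2$ are
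$$
e^{-2A}LA=\frac{g^2}5\Big(4P+2Q-\frac12X_0^2\Big)+\frac{\cal F}{20}\ ,
$$
$$
\sqrt{10}\,e^{-2A}L\phi_2=g^2\big(8P-6Q+4X_0^2\big)+\frac{\cal F}2\ .
$$
The terms $X_0^2$ cancel in the combination $W=A+\phi_2/(4\sqrt{10})$, which obeys
$$
e^{-2A}LW=g^2\Big(P+\frac Q4\Big)+\frac{\cal F}{16}\ \ge\ \frac{g^2Q}4\ .
$$
The scalar potential drops out of $T_{mn}$, so
$T(\nabla\psi,\nabla\psi)\ge\frac12b^2$ with $b=\nabla\psi\cdot\nabla\phi_2$. For
$n=3$ and $\nu=5$, eqs.~(\ref{tau}) and (\ref{boch}) give
$$
\nabla\psi\cdot\nabla W=\frac12L\psi-\frac\tau5+\frac b{4\sqrt{10}}\ ,\qquad
\frac2{15}\|\tau\|^2+\frac12\|b\|^2\le\frac32\|L\psi\|^2\ .
$$
By the Cauchy-Schwarz inequality,
$\|\nabla\psi\cdot\nabla W\|\le\big(\frac12+\sqrt{15/32}\big)\|L\psi\|$. Hence
$$
\frac14\int g^2e^{2A}Q\,\psi^2\le-2\int\psi\,\nabla\psi\cdot\nabla W
\le\big(1+\sqrt{15/8}\big)\,\|\psi\|\,\|L\psi\|\ .
$$
Inserting this into (\ref{en7}) for $\psi\in{\cal E}_j$, we obtain the third line of
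(\ref{summary}). In particular $m_{1,j}\le\sqrt{20}\,m_j$.

\subsection{Rotating D4 branes}

For the two-parameter models of \cite{sfet} the constant can be much improved.
With $g=2$, their seven-dimensional metric and scalars are \cite{ten}
$$
ds_7^2=(H_1H_2)^{1/5}\Big[u^2\big(ds^2_{1,3}+dx_5^2\big)
+\frac{u^2h}{H_1H_2}\,dx_4^2+\frac{du^2}{u^2h}\Big]\ ,
$$
$$
X_i=\frac{(H_1H_2)^{2/5}}{H_i}\ ,\qquad H_i=1-\frac{a_i^4}{u^4}\ ,\qquad
h=H_1H_2-\frac{u_0^6}{u^6}\ ,
$$
with $u_0>0$. The space ends smoothly at the largest zero $u_H$ of $h$. Since
$u_H>\max|a_i|$, we have $0<H_i\le1$. We restrict to states with no momentum along
$x_4$ and $x_5$, so that the $m_j$ are the glueball masses of \cite{lect}. The squared
norm is $\int u^3\psi^2du$, and (\ref{en7}) becomes
\be
\int_{u_H}^\infty du\,\Big[u^7h\,\psi'^2+2\ell(\ell+3)\,u^5(H_1+H_2)\,\psi^2\Big]\ .
\label{enrot}
\ee
For $\ell=0,1$ this reproduces eqs.~(3.17) and (3.35) of \cite{sfet}.

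Let $\psi$ vanish at large $u$. Integrating by parts and using $h(u_H)=0$,
$$
\int u^7h\,\psi'^2du=\int uh\,\big[(u^3\psi)'\big]^2du
+3\int u^5(3h+uh')\,\psi^2du\ .
$$
Now $uH_i'=4(1-H_i)$ and $H_1H_2\le\frac12(H_1+H_2)$, so that
$$
3h+uh'=4(H_1+H_2)-5H_1H_2+\frac{3u_0^6}{u^6}\ \ge\ \frac32(H_1+H_2)\ .
$$
The second term of (\ref{enrot}) is thus at most $\frac49\ell(\ell+3)$ times the
first. Since $1+\frac49\ell(\ell+3)=(1+\frac23\ell)^2$, the min-max principle gives
\be
m_{\ell,j}\le\Big(1+\frac{2\ell}3\Big)\,m_j
\ee
for all $a_1$, $a_2$ and $u_0>0$. This includes the region $a_1=a_2\gg u_0$, where the
WKB approximation of \cite{sfet} breaks down. Linear growth in $\ell$ is the best
possible, because for $a_i=0$ eq.~(\ref{enrot}) gives
$m_{\ell,1}^2\ge4\ell(\ell+3)u_0^2$.

\section{Conclusion}

We have shown that the extra light states of supergravity models of QCD are forced
by the field equations. If the background is regular and has a symmetry group of
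larger dimension than its orbits, infinitely many charged spin 2 multiplets stay at
the scale of the tensor glueball. No choice of fluxes, deformation parameters or
ultraviolet behavior within this class can remove them. Breaking $SO(5)$ to
$U(1)^2$ within seven-dimensional gauged supergravity does not remove the $S^4$
modes either. Pure Yang-Mills theory has no continuous internal symmetry, so its
spectrum is not a limit of the spectra of such models.

Some restriction on the group action is necessary, since the modes of the circle
do decouple for rotating branes \cite{russo}. Our argument does not cover general
backgrounds whose only symmetry acts locally freely, such as $SU(2)$ with
three-dimensional orbits, because there the map $\chi$ is constant. Also left open
are the optimal constants in (\ref{summary}), and the effect of a Romans mass, of
singularities which require boundary conditions, and of $\alpha'$ corrections.

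\begin{thebibliography}{99}
\small

\bibitem{witt} E. Witten, hep-th/9803131.

\bibitem{csaki} C. Cs\'aki, H. Ooguri, Y. Oz and J. Terning, hep-th/9806021.

\bibitem{KKglue} H. Ooguri, H. Robins and J. Tannenhauser, hep-th/9806171.

\bibitem{russo} J.G. Russo, hep-th/9808117;
C. Cs\'aki, Y. Oz, J. Russo and J. Terning, hep-th/9810186.

\bibitem{sfet} C. Cs\'aki, J. Russo, K. Sfetsos and J. Terning, hep-th/9902067.

\bibitem{RS} J.G. Russo and K. Sfetsos, hep-th/9901056.

\bibitem{APT} L. Ametller, J.M. Pons and P. Talavera, hep-th/0305075.

\bibitem{lect} J.G. Russo, {\it Large $N$ field theories from Superstrings},
lectures at SILAFAE III, Cartagena (2000).

\bibitem{DT} G.B. De Luca and A. Tomasiello, arXiv:2104.12773.

\bibitem{DDMT} G.B. De Luca, N. De Ponti, A. Mondino and A. Tomasiello,
arXiv:2109.11560, arXiv:2212.02511 and arXiv:2507.23671.

\bibitem{GSVW} F.F. Gautason, M. Schillo, T. Van Riet and M. Williams,
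arXiv:1512.00457.

\bibitem{HK} M. Hai and A.R. Kamal, arXiv:2612.49191.

\bibitem{KS} I.R. Klebanov and M.J. Strassler, hep-th/0007191.

\bibitem{MN} J. Maldacena and C. N\'u\~nez, hep-th/0008001.

\bibitem{nogo} J. Maldacena and C. N\'u\~nez, hep-th/0007018.

\bibitem{BL} C. B\"ohm and R.A. Lafuente, arXiv:2107.04210 and arXiv:2307.13235.

\bibitem{spin2} C. Cs\'aki, J. Erlich, T.J. Hollowood and Y. Shirman,
hep-th/0001033; C. Bachas and J. Estes, arXiv:1103.2800.

\bibitem{BMT} N.R. Constable and R.C. Myers, hep-th/9908175;
R.C. Brower, S.D. Mathur and C.-I. Tan, hep-th/0003115.

\bibitem{NN} G. Nenciu and I. Nenciu, Ann. Henri Poincar\'e 10 (2009) 377.

\bibitem{bredon} G.E. Bredon, {\it Introduction to Compact Transformation Groups}
(Academic Press, 1972).

\bibitem{WZ} M. Wang and W. Ziller, Invent. Math. 84 (1986) 177.

\bibitem{ishii} H. Ishii, Funkcial. Ekvac. 38 (1995) 101.

\bibitem{ten} M. Cveti\v c et al., {\it Embedding AdS black holes in ten and eleven
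dimensions}, hep-th/9903214.

\end{thebibliography}

\end{document}
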